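\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Poly}{\mathcal{P}}
\newcommand{\bd}{\partial}
\newcommand{\seg}{\overline}

\title{Shortest Path Queries Between Boundary Points\\ with Near-Quadratic Preprocessing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exact Euclidean shortest path queries between two points on the boundary of a polygonal domain with $n$ corners and any number of holes. We show that, for every fixed $\epsilon>0$, such queries can be answered in $O(\log n)$ time using $O(n^{2+\epsilon})$ space and deterministic preprocessing time. Bae and Okamoto, who posed the problem, obtained $\tilde O(n^5)$, and the best previous bound was $O(n^{4+\epsilon})$. The exponent $2$ cannot be lowered unless planar line emptiness queries can be answered in logarithmic time with subquadratic space. The result rests on two ingredients: an algorithm that describes the distance function by $O(n^2\log^3 n)$ surface patches, and a structure of almost linear size that searches the lower envelope of these patches without constructing it. The method also applies to query points on a given set of line segments.
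\end{abstract}

\section{Introduction}

Let $\Poly$ be a polygonal domain with $n$ corners and $h$ holes. The \emph{geodesic distance} $d(p,q)$ is the length of a shortest path from $p$ to $q$ inside $\Poly$. The \emph{two-point shortest path query} problem asks for a data structure that returns $d(p,q)$, and on request a shortest path, for a query pair $(p,q)$. When $\Poly$ has holes, the known structures with logarithmic query time are very large. Chiang and Mitchell~\cite{cm} use $O(n^{11})$ space, and de~Berg, Miltzow and Staals~\cite{bms} use $O(n^{10+\epsilon})$.

Bae and Okamoto~\cite{bo} introduced the variant in which both query points lie on the boundary $\bd\Poly$. They achieved $O(\log n)$ query time with $\tilde O(n^5)$ space and preprocessing time, where $\tilde O$ hides polylogarithmic factors, and conjectured that $\tilde O(n^4)$ is possible. The best bound so far is $O(n^{4+\epsilon})$. It is due to de~Berg et al.~\cite{bms}, and Wang~\cite{w} recently reached it by another method.

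Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:log}, lowers both space and preprocessing time to $O(n^{2+\epsilon})$ and keeps the query time $O(\log n)$. This also improves every point of the space--time tradeoff in~\cite{bo}. Section~\ref{sec:limits} shows that the exponent $2$ is optimal, conditionally on the hardness of line emptiness queries. Section~\ref{sec:segments} treats query points on given segments. Table~\ref{tab:summary} compares the bounds.

\begin{table}[t]
\centering
\caption{Exact two-point shortest path queries. Here $\epsilon>0$ and $0<\delta\le1$ are arbitrary constants.}
\label{tab:summary}
\smallskip
\begin{tabular}{|c|c|c|c|c|}
\hline
Query domain & Preprocessing time & Space & Query time & Ref.\\
\hline
$\Poly$ & $O(n^{11})$ & $O(n^{11})$ & $O(\log n)$ & \cite{cm}\\
$\Poly$ & $O(n^{10+\epsilon})$ expected & $O(n^{10+\epsilon})$ & $O(\log n)$ & \cite{bms}\\
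$\Poly$ & $O(n^2\log n)$ & $O(n^2)$ & $O(h\log n)$ & \cite{gms}\\
\hline
$\bd\Poly$ & $\tilde O(n^5)$ & $\tilde O(n^5)$ & $O(\log n)$ & \cite{bo}\\
$\bd\Poly$ & $\tilde O(n^{3+2\delta})$ & $\tilde O(n^{3+2\delta})$ & $O(n^{1-\delta}\log n)$ & \cite{bo}\\
$\bd\Poly$ & $O(n^{4+\epsilon})$ & $O(n^{4+\epsilon})$ & $O(\log n)$ & \cite{bms,w}\\
$\bd\Poly$ & $O(n^{2+\epsilon})$ & $O(n^{2+\epsilon})$ & $O(\log n)$ & Theorem~\ref{thm:main}\\
\hline
$m$ segments & $\tilde O(m^2n^5)$ & $\tilde O(m^2n^5)$ & $O(\log(m+n))$ & \cite{bo}\\
$m$ segments & $O(m^2n^{2+\epsilon})$ & $O(m^2n^{2+\epsilon})$ & $O(\log(m+n))$ & Theorem~\ref{thm:segments}\\
\hline
\end{tabular}
\end{table}

As in~\cite{bo}, we view $d$ on $\bd\Poly\times\bd\Poly$ as the lower envelope of $O(n^3)$ surface patches. Earlier structures store envelopes explicitly, at a cost quadratic in the number of patches involved. We first show that any $M$ of these patches can be searched in logarithmic time using only $O(M^{1+\epsilon})$ space. This uses the fact that the difference of two patches is monotone in one variable. We then show that all but $O(n^2\log^3n)$ patches can be discarded, in near-quadratic time and without listing the discarded ones.

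\subsection{Related Work}

For simple polygons, Guibas and Hershberger~\cite{gh} gave a structure of linear size with $O(\log n)$ query time. Guo, Maheshwari and Sack~\cite{gms} obtain $O(n^2)$ space for domains with holes, at a query time of $O(h\log n)$. When only one query point lies on the boundary, Wang~\cite{w} achieves $O(\log n)$ query time with $O(n^6)$ space, and $O(\log^2n)$ query time with $O(n^5\log n)$ space.

Several earlier ideas enter our proofs. The patches and their monotonicity come from Bae and Okamoto~\cite{bo}. The envelope structure uses nets and conflict lists in the manner of Haussler and Welzl~\cite{hw} and Clarkson~\cite{c}. Its classification of functions by the blocks in which they appear is modeled on the analysis of Davenport--Schinzel sequences~\cite{sa}. Our rule for discarding patches is a many-source version of the ``one angle, one split'' rule of Chen and Han~\cite{ch}. A quadratic number of useful patches is also suggested by Przytycki's bound on arcs that pairwise cross at most once~\cite{p}, although we do not use that theorem.

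\section{Preliminaries}

The domain $\Poly$ is a closed connected region bounded by $h+1$ disjoint simple polygons. Let $V$ be its set of $n$ corners. After a rotation the corners have distinct $x$-coordinates. No other general position assumption is made. We write $|pq|$ for the length of $\seg{pq}$, and say that $p$ \emph{sees} $q$ if $\seg{pq}\subseteq\Poly$. The interior of a segment means its relative interior. Two segments \emph{cross} if they meet in a single point interior to both. Whether $p$ sees $q$ can be tested in $O(\log n)$ time after $\tilde O(n^2)$ preprocessing~\cite{pv,cm}.

Shortest paths are polygonal and bend only at corners. The \emph{shortest path map} $SPM(u)$ of a point $u$ has size $O(n)$, can be built in $O(n\log n)$ time, and returns $d(u,q)$ for any $q$ in $O(\log n)$ time~\cite{hs}. It divides the edges of $\Poly$ into $O(n)$ segments, which we call its \emph{pieces}. Each piece has a \emph{root} $v\in V\cup\{u\}$ such that every point $q$ of the piece sees $v$ and satisfies $d(u,q)=d(u,v)+|vq|$. We store $SPM(u)$ for all $u\in V$.

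As in~\cite{bo}, we work in the real RAM model, where operations on a constant number of algebraic objects of constant degree take constant time. Hidden constants may depend on $\epsilon$. We use the following deterministic form of the net theorem.

\begin{lemma}[\cite{hw,m}]\label{lem:net}
Fix a first-order formula $\Phi(a,z)$ over the reals. Given a set $A$ of $m$ points in fixed dimension and $\rho\ge2$, one can compute in $m\rho^{O(1)}$ time a nonempty set $R\subseteq A$ of size $O(\rho\log\rho)$ that meets every set $\{a\in A:\Phi(a,z)\}$ having more than $m/\rho$ elements. Such a set $R$ is called a \emph{$(1/\rho)$-net}.
\end{lemma}

\section{Structures for Logarithmic Time Query}\label{sec:log}

\subsection{Fans and patches}\label{sec:fans}

The rays from a corner $u$ through the corners that it sees divide the interior angle at $u$ into open sectors. All rays of one sector first hit $\bd\Poly$ on the same edge. The closure of the region they sweep is a triangle $F$, which we call a \emph{fan} of $u$. It has \emph{apex} $u$, a \emph{base} $I_F$ on that edge, and two \emph{legs}. There is no corner in the interior of $F$ or of $I_F$. The clockwise leg contains a corner other than $u$. If $w$ is the nearest one, we call $\seg{uw}$ the \emph{handle} of $F$. Thus $F$ lies to the left of its handle directed from $u$ to $w$, and different fans of $u$ have different handles. Rotational sweeps find all $O(n^2)$ fans in $O(n^2\log n)$ time.

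A \emph{beam} is a pair $(u,G)$, where $u$ is a corner and $G$ is a fan, with apex $v$ say, whose base overlaps in positive length a piece of $SPM(u)$ with root $v$. If a piece is not collinear with its root, the two span a triangle in $\Poly$, which lies in exactly one fan of the root. Hence there are $O(n^2)$ beams, and they can be listed in $O(n^2\log n)$ time.

A \emph{patch} is a pair $(F,G)$, where $F$ is a fan of some corner $u$ and $(u,G)$ is a beam. With $v$ the apex of $G$, the patch carries the function
\[
 f_{F,G}(p,q):=|pu|+d(u,v)+|vq|,\qquad (p,q)\in I_F\times I_G .
\]
There are $O(n^3)$ patches, and $f_{F,G}\ge d$ for each. A patch is \emph{essential} if $f_{F,G}=d$ at some interior point of $I_F\times I_G$.

\begin{lemma}\label{lem:cover}
Let $p$ and $q$ lie on edges $e$ and $e'$. Suppose that $p$ does not see $q$ and that no shortest path between them contains an endpoint of $e$ or $e'$. Then $d(p,q)=f_{F,G}(p,q)$ for an essential patch with $p\in I_F\subseteq e$ and $q\in I_G\subseteq e'$.
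\end{lemma}

\begin{proof}
The hypothesis defines an open subset of $e\times e'$, and the conclusion a closed subset. So we may exclude finitely many positions of $q$, and assume that $q$ is not an endpoint of any piece or base.

Let $u$ be the first corner on a shortest path from $p$ to $q$. The segment $\seg{pu}$ contains no other corner and does not run along $e$. Hence $p$ is interior to the base of a fan $F$ of $u$. Let $v$ be the root of the piece of $SPM(u)$ that contains $q$. Then $d(p,q)=|pu|+d(u,v)+|vq|$. The corner $v$ is not collinear with $e'$, since otherwise $\seg{vq}$ would contain an endpoint of $e'$. So $q$ is interior to the base of a fan $G$ of $v$, and $(u,G)$ is a beam.
\end{proof}

The cases excluded in Lemma~\ref{lem:cover} are handled in $O(\log n)$ time by a visibility test and the shortest path maps of four corners. It therefore suffices to evaluate the lower envelope of a set of patches that includes all essential ones.

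\subsection{Searching an envelope without constructing it}\label{sec:ordered}

Let $f_1,\dots,f_m$ be semialgebraic functions of constant description complexity on a closed rectangle $I\times J$. We call the family \emph{ordered} if $f_b(s,t)-f_a(s,t)$ is non-increasing in $t$ whenever $a<b$. We identify functions with their indices. We say that $a$ \emph{beats} $b$ at $(s,t)$ if $(f_a(s,t),a)$ is lexicographically smaller than $(f_b(s,t),b)$. The \emph{winner} at $(s,t)$ is the function that beats all others. For $a<b$ we have:
\begin{itemize}
\item[(M)] if $a$ beats $b$ at $(s,t)$, it does so at $(s,t')$ for all $t'\le t$; if $b$ beats $a$ at $(s,t)$, it does so for all $t'\ge t$.
\end{itemize}
For $a<b<c$, let
\[
 H(a,b,c):=\{s\in I:\text{ for some $t\in J$, both $a$ and $c$ beat $b$ at $(s,t)$}\}.
\]
By (M), if $s\in H(a,b,c)$ then $b$ wins nowhere on $\{s\}\times J$. The set $H(a,b,c)$ is a union of at most $\kappa$ intervals, for a constant $\kappa$.

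One would like to find the winner by binary search, comparing two functions $b<c$ and moving toward the better one. If the winner is $a<b$, this comparison misleads only when $s\in H(a,b,c)$. We shall choose the compared pairs so that each function is misled too often only in a few ranges of $s$, and store it separately for those ranges. The next lemma shows that a small fraction of correct comparisons is enough.

Consider $g$ \emph{groups} in a row, with a \emph{cut} between any two consecutive groups. Let $\Sigma$ be a finite set of labels, let $D\ge1$ and $0<\delta<1$, and let $k\ge4^{2/\delta}$ be an integer. For each level $i\in\{1,\dots,D\}$, label $\sigma$ and cut $\beta$, an \emph{arrow} $(i,\sigma,\beta)$ is placed at $\beta$ and points left or right. A group $\Gamma$ is \emph{plausible} if there are labels $\sigma_1,\dots,\sigma_D$ with the following property: for every set $B$ of at most $k$ cuts, there are at least $\delta D$ levels $i$ at which all the arrows $(i,\sigma_i,\beta)$ with $\beta\in B$ point toward $\Gamma$.

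\begin{lemma}\label{lem:vote}
Fewer than $k^\ell$ groups are plausible, where $\ell=\lceil\log_2(4|\Sigma|/\delta)\rceil$.
\end{lemma}

\begin{proof}
Suppose that $k^\ell$ groups are plausible. Name them from left to right by the strings $x\in\{1,\dots,k\}^\ell$ in lexicographic order, and let $\sigma_i(x)$ be their labels. The strings with a given proper prefix $y$ form $k$ consecutive blocks according to their next letter. Choose a set $B_y$ of $k-1$ cuts separating these blocks. Call position $j$ of $x$ \emph{good at level $i$} if all arrows $(i,\sigma_i(x),\beta)$ with $\beta\in B_{x_1\cdots x_{j-1}}$ point toward $x$.

Each position of each string is good at $\delta D$ or more levels. So at some level $i$, at least $\delta\ell k^\ell$ pairs $(x,j)$ are good. At this level, at least $\delta k^\ell/2$ strings have at least $\delta\ell/2$ good positions. Such a string $x$ is determined by $\sigma_i(x)$, its set of good positions, and its letters at the other positions. Indeed, reading from left to right, the arrows at $B_{x_1\cdots x_{j-1}}$ reveal $x_j$ whenever $j$ is good. Therefore
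\[
 \delta k^\ell/2\le|\Sigma|\,2^\ell k^{(1-\delta/2)\ell}\le|\Sigma|\,2^{-\ell}k^\ell\le\delta k^\ell/4,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:reduce}
Fix $0<\epsilon\le1$. There are constants $C,E,g_0$ such that the following holds. Given an ordered family of $m$ functions and an integer $g$ with $g_0\le g\le m$, one can compute in $O(mg^E\log m)$ time
\begin{itemize}
\item subfamilies $A$, each of size at most $2m/g$, with $\sum_A|A|^{1+\epsilon}\le3m^{1+\epsilon}$, and
\item a structure of size $O(g^E)$ that, for any $(s,t)$, names in $O(\log g)$ time at most $C$ of the subfamilies, one of which contains the winner.
\end{itemize}
\end{lemma}

\begin{proof}
Set
\[
 \delta=\epsilon/16,\qquad k=\lceil4^{2/\delta}\rceil,\qquad r=\lceil(4\kappa k)^{1/\delta}\rceil,\qquad \rho=(2g^{k+1})^{2/\epsilon}.
\]
The first three are constants, and $\rho=g^{O(1)}$. Divide the family into $g$ groups of consecutive functions, each of size at most $2m/g$. The subfamilies will be these groups, an exceptional set $A_0$, and one set $A_\lambda$ for each slab $\lambda$ defined below. To apply Lemma~\ref{lem:net}, we represent a function by its coefficients and its index.

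\medskip\noindent\emph{Slabs.}
For an interval $\lambda\subseteq I$ and functions $b^-,b,b^+$, consider the part of $\lambda\times J$ where $b$ wins among $\{b^-,b,b^+\}$. Its \emph{conflict list} consists of the functions that beat $b$ somewhere in this part. Let $R$ be a $(1/\rho)$-net for all such lists. We call the winner among $R$ the \emph{$R$-winner}.

Partition $I$ into $O(|R|^3)$ intervals, possibly single points, called \emph{slabs}. We do this so that, for all $a,b,c\in R$, whether $b$ wins among $\{a,b,c\}$ somewhere on $\{s\}\times J$ depends only on the slab containing $s$. After further subdivision the number of slabs is $r^D$ for some $D\ge1$, and $r^D\le\rho^4$ if $g_0$ is large enough.

By (M) and Helly's theorem for intervals, the set $R_\lambda$ of $R$-winners that occur on $\{s\}\times J$ is the same for all $s$ in a slab $\lambda$. They occur in increasing order as $t$ grows. Again by (M), a function $b\in R_\lambda$ is the $R$-winner exactly at those points of $\lambda\times J$ where it beats its at most two neighbors in $R_\lambda$. The conflict list of this region misses $R$, so it has size at most $m/\rho$. Let $Z_\lambda$ be the union of these lists over all $b$ that are the first or last member of $R_\lambda$ in their group. Then $|Z_\lambda|\le2gm/\rho$. Moreover:
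\begin{itemize}
\item[($*$)] if the winner $a$ and the $R$-winner $b$ at $(s,t)\in\lambda\times J$ are in different groups, then $a\in Z_\lambda$.
\end{itemize}
To see this, suppose $a<b$, the other case being symmetric. Let $b'$ be the first member of $R_\lambda$ in the group of $b$. Then $a<b'$, and $b'$ is the $R$-winner at some $(s,t')$ with $t'\le t$. By (M), $a$ beats $b'$ there.

\medskip\noindent\emph{Labels and probes.}
Build a complete $r$-ary tree of depth $D$ on the slabs, and identify each node with the union of its slabs. At each inner node $X$, every function $a$ has a \emph{label} $\sigma_X(a)$. This is a set of children of $X$, also viewed as a subset of $\{1,\dots,r\}$, and initially it contains all children. We maintain the invariant that $a$ wins nowhere in $Y\times J$ for any child $Y\notin\sigma_X(a)$.

For a label $\sigma$ and a cut $\beta$, let $b$ be the last function left of $\beta$ with label $\sigma$ at $X$, and let $c$ be the first such function right of $\beta$. If both exist, $(b,c)$ is the \emph{probe} of $(X,\sigma,\beta)$. Put
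\[
 H_{b,c}(a):=\begin{cases}H(a,b,c)&\text{if }a<b,\\ H(b,c,a)&\text{if }a>c,\\ \emptyset&\text{otherwise.}\end{cases}
\]
Let $\rho'=r2^rg^2\rho^4$, and let $R'$ be a $(1/\rho')$-net for the sets $\{a:Y\subseteq H_{b,c}(a)\}$, over all $b<c$ and all intervals $Y$.

Repeat the following step as long as possible. Find a triple $(X,\sigma,\beta)$ with probe $(b,c)$, a child $Y\in\sigma$, and $a\in R'$ such that $Y\subseteq H_{b,c}(a)$. Remove $Y$ from $\sigma_X(b)$ if $a<b$, and from $\sigma_X(c)$ if $a>c$. This preserves the invariant. There are at most $mr\rho^4$ steps. Each takes $g^{O(1)}\log m$ time if the functions with a given label at a given node are kept in a search tree.

From now on, labels and probes are the final ones. Let $A_0$ consist of all $a$ such that $Y\subseteq H_{b,c}(a)$ for the probe $(b,c)$ of some $(X,\sigma,\beta)$ and some $Y\in\sigma$. This is a union of at most $\rho^42^rgr$ sets that miss $R'$, so $|A_0|\le m/g$.

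\medskip\noindent\emph{Special slabs.}
A child $Y$ of $X$ is \emph{critical} for $(a,\beta)$ if $(X,\sigma_X(a),\beta)$ has a probe $(b,c)$ and $Y$ meets both $H_{b,c}(a)$ and its complement. At most $2\kappa$ children of $X$ are critical for $(a,\beta)$. For a set $B$ of cuts, a node is critical for $(a,B)$ if it is critical for some $(a,\beta)$ with $\beta\in B$.

A slab $\lambda$ is \emph{special} for $a$ if there is a set $B$ of at most $k$ cuts such that fewer than $\delta D$ of the $D$ non-root nodes on the path to $\lambda$ are non-critical for $(a,B)$. To count these slabs, choose $B$, then the levels of the non-critical nodes, and then the path. This gives at most
\[
 g^k\cdot2^D\cdot(2\kappa k)^Dr^{\delta D}\le g^kr^{2\delta D}\le g^k\rho^{\epsilon/2}
\]
special slabs for each $a$. Let $A_\lambda:=\{a\in Z_\lambda:\lambda\text{ is special for }a\}$. Then $|A_\lambda|\le2gm/\rho\le m/g$, and
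\[
 \sum_\lambda|A_\lambda|^{1+\epsilon}\le mg^k\rho^{\epsilon/2}\,(2gm/\rho)^\epsilon\le m^{1+\epsilon}.
\]
The groups contribute at most $m^{1+\epsilon}$ to the sum in the lemma, and so does $A_0$. All these sets can be found by exhaustive testing in $mg^{O(1)}$ time.

\medskip\noindent\emph{Queries.}
Let $s$ lie in the slab $\lambda$, and let $X_1,\dots,X_{D+1}=\lambda$ be the path from the root. If $(X_i,\sigma,\beta)$ has a probe $(b,c)$, the arrow $(i,\sigma,\beta)$ points left when $b$ beats $c$ at $(s,t)$, and right otherwise. If at $X_i$ the label $\sigma$ occurs on only one side of $\beta$, the arrow points to that side. If it does not occur at all, the arrow points left. We name $A_0$, $A_\lambda$, the group of the $R$-winner, and all plausible groups. By Lemma~\ref{lem:vote} with $|\Sigma|=2^r$, their number is bounded by a constant $C$.

Suppose that the winner $a$ is in none of the first three sets. By ($*$) we have $a\in Z_\lambda$, so $\lambda$ is not special for $a$. Put $\sigma_i=\sigma_{X_i}(a)$. The invariant gives $X_{i+1}\in\sigma_i$.

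Suppose that an arrow $(i,\sigma_i,\beta)$ points away from $a$. By symmetry, let $a$ lie left of $\beta$. Then the probe $(b,c)$ exists, $a\le b$, and $c$ beats $b$. Since $a$ is the winner, $a\ne b$ and $a$ also beats $b$. Hence $s\in H_{b,c}(a)$. On the other hand $X_{i+1}\not\subseteq H_{b,c}(a)$, because $a\notin A_0$. So $X_{i+1}$ is critical for $(a,\beta)$.

Thus whenever $X_{i+1}$ is non-critical for $(a,B)$, all arrows $(i,\sigma_i,\beta)$ with $\beta\in B$ point toward $a$. Since $\lambda$ is not special for $a$, the group of $a$ is plausible.

Finally, the named sets depend only on the slab, the comparisons within $R$, and the comparisons within probes. These are $g^{O(1)}$ semialgebraic conditions of constant complexity. A cylindrical decomposition of $I\times J$ adapted to them has $g^{O(1)}$ cells, and two binary searches locate a point in it. For each cell we precompute the answer by trying all $2^{rD}=g^{O(1)}$ label sequences and all sets $B$.
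\end{proof}

\begin{theorem}\label{thm:ordered}
For every fixed $\epsilon>0$, an ordered family of $M$ functions can be preprocessed in $O(M^{1+\epsilon})$ time and space so that the winner at any point is found in $O(\log M)$ time.
\end{theorem}

\begin{proof}
Let $g=\max\{g_0,4,\lceil M^{\epsilon/E}\rceil\}$, and apply Lemma~\ref{lem:reduce} recursively to the nonempty subfamilies with this fixed $g$. For a subfamily with fewer than $g$ functions, store a cylindrical decomposition adapted to all pairwise comparisons. We may assume that $E$ is so large that this costs $O(g^E)$.

Sizes shrink by a factor of at least $g/2\ge\sqrt g$ per level, so the recursion has constant depth. Hence a query visits $O(1)$ subfamilies, spends $O(\log M)$ time in each, and compares the $O(1)$ functions found. The sum of $|A|^{1+\epsilon}$ at most triples per level, so all subfamilies together have size $O(M^{1+\epsilon})$. The total cost is $O(M^{1+\epsilon}g^E\log M)=O(M^{1+3\epsilon})$, and we rescale $\epsilon$.
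\end{proof}

\subsection{$O(n^{3+\epsilon})$-space structure}

Parameterize the edges by arc length, using disjoint closed intervals for different edges. Each patch then becomes a function $f_{F,G}(p(s),q(t))$ on a rectangle in the $(s,t)$-plane. The next observation is essentially that of~\cite[Lemmas 2 and 3]{bo}.

\begin{lemma}\label{lem:order}
Patches whose rectangles all contain $I\times J$ can be sorted into an ordered family on $I\times J$.
\end{lemma}

\begin{proof}
For a patch $(F,G)$, let $v$ be the apex of $G$. Let $\phi_v(t)\in(0,\pi)$ be the angle at $q(t)$ between the direction of increasing $t$ and the direction to $v$. Then $\partial f_{F,G}/\partial t=-\cos\phi_v(t)$. If $\phi_v(t)=\phi_{v'}(t)$ for distinct apices $v,v'$ and some $t$ interior to $J$, the nearer apex would lie in the interior of the other's fan, which is impossible. So the order of the angles is constant in the interior of $J$, and we sort by decreasing angle.
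\end{proof}

\begin{lemma}\label{lem:patches}
Any $M$ patches can be preprocessed in $O(M^{1+\epsilon})$ time and space so that the lowest patch over a query point is found in $O(\log M)$ time.
\end{lemma}

\begin{proof}
On each axis, build a tree of degree $\lceil M^\epsilon\rceil$ and constant height. Its leaves are the closed intervals between consecutive endpoints of the rectangles' sides. Each rectangle is a union of $O(M^{2\epsilon})$ products of two nodes, and we assign its patch to these products. For each product that receives a patch, apply Lemma~\ref{lem:order} and Theorem~\ref{thm:ordered}. This costs $O(M^{1+3\epsilon})$ in total. A query point lies in $O(1)$ products, which are found by binary search. Rescale $\epsilon$.
\end{proof}

Applied to all $O(n^3)$ patches, Lemma~\ref{lem:patches} already gives $O(\log n)$ query time with $O(n^{3+\epsilon})$ space. It remains to reduce the number of patches.

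\subsection{Discarding patches}\label{sec:discard}

Two paths that cross near both of their ends cannot both be shortest. We now turn this into a test that discards many patches at once.

\begin{lemma}\label{lem:cross}
Let $F$ and $F'$ be fans of $u$ and $u'$ whose handles cross. Then $\seg{up}$ meets $\seg{u'p'}$ for all $p\in I_F$ and $p'\in I_{F'}$.
\end{lemma}

\begin{proof}
Consider a segment in $\Poly$ that starts in the interior of a leg of a fan, enters the interior of the fan, and ends at a corner. It can neither end inside the fan nor reach the interior of the base. So it reaches the other leg, and therefore meets every segment from the apex to the base.

Let the handles $\seg{uw}$ and $\seg{u'w'}$ cross at $y$. After exchanging the roles of the fans if necessary, $u'$ is left of the directed line $uw$. Then $w$ is left of the directed line $u'w'$, so $\seg{yw}$ enters $F'$. Let $p'$ be interior to $I_{F'}$. By the observation above, $\seg{yw}$ meets $\seg{u'p'}$ at a point $y'$ interior to $F'$. In particular $y'\ne w$, so $y'$ is interior to a leg of $F$. The segment $\seg{y'u'}$ enters $F$ and ends at a corner, so it meets every $\seg{up}$. The endpoints of $I_{F'}$ follow by taking limits.
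\end{proof}

Let $A$ be a set of fans of $u$, and $A'$ a set of fans of $u'$. We say that $A$ \emph{crosses} $A'$ if every handle in $A$ crosses every handle in $A'$.

\begin{lemma}\label{lem:exchange}
If $A$ and $A'$ are nonempty and cross, there is a number $\tau$ such that
\[
 d(p,u')<|pu|+\tau\qquad\text{and}\qquad d(p',u)<|p'u'|-\tau
\]
for all $p$ interior to a base in $A$ and all $p'$ interior to a base in $A'$. It can be computed in constant time from the angularly first and last fans of $A$ and $A'$.
\end{lemma}

\begin{proof}
No such $p$ lies on the line $uu'$: by Lemma~\ref{lem:cross}, $\seg{up}$ would have to contain the corner $u'$. The same holds for $p'$. Hence all these segments lie on one side of the line $uu'$.

Put $\alpha=\angle u'up$ and $\alpha'=\angle uu'p'$. By the law of sines, the point $y$ where $\seg{up}$ meets $\seg{u'p'}$ satisfies
\[
 |u'y|-|uy|=\psi(\alpha,\alpha'):=|uu'|\,\frac{\tan(\alpha/2)-\tan(\alpha'/2)}{\tan(\alpha/2)+\tan(\alpha'/2)}.
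\]
This is strictly increasing in $\alpha$ and strictly decreasing in $\alpha'$. Let $\bar\alpha$ and $\bar\alpha'$ be the maxima of the two angles over the closed bases. Both are less than $\pi$ by Lemma~\ref{lem:cross}. Set $\tau=\psi(\bar\alpha,\bar\alpha')$.

Walk from $p$ toward $u$ until reaching the leg in $A'$ with angle $\bar\alpha'$, and follow this leg to $u'$. Since $\alpha<\bar\alpha$, we get $d(p,u')\le|pu|+\psi(\alpha,\bar\alpha')<|pu|+\tau$. The other inequality is symmetric.
\end{proof}

A \emph{fork} consists of a beam $(u,G)$, a \emph{color}, and two nonempty sets of fans of $u$, called its \emph{prongs}. We record only the first and last fan of each prong. A prong $A$ is \emph{useless} if no patch $(F,G)$ with $F\in A$ is essential. A set of forks is \emph{regular} if
\begin{itemize}
\item[(a)] no two forks have both the same beam and the same color, and
\item[(b)] for any two forks of the same color with different corners $u\ne u'$, one can find in constant time a prong of the first that crosses a prong of the second.
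\end{itemize}

\begin{lemma}\label{lem:forks}
Given a regular set of $N$ forks, one can identify in $O(N\log N)$ time one useless prong in each fork, except for at most $6n$ forks of each color.
\end{lemma}

\begin{proof}
Fix a color. Consider two forks with beams $(u,G)$ and $(u',G')$, and let $v$ and $v'$ be the apices of $G$ and $G'$. The forks \emph{conflict} if $v=v'$ and $u\ne u'$, or if the handles of $G$ and $G'$ cross. In either case we can compute $\tau'$ such that
\begin{equation}\label{eq:source}
 d(q,v')\le|qv|+\tau'\qquad\text{and}\qquad d(q',v)\le|q'v'|-\tau'
\end{equation}
for all $q$ and $q'$ interior to $I_G$ and $I_{G'}$. In the first case take $\tau'=0$. In the second case use Lemma~\ref{lem:exchange}, which makes both inequalities strict.

In the second case we also have $u\ne u'$. Otherwise, by the definition of a beam, we could choose $q$ and $q'$ with $d(u,q)=d(u,v)+|vq|$ and $d(u,q')=d(u,v')+|v'q'|$. The strict form of \eqref{eq:source} would then give
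\[
 d(u,q)+d(u,q')\le d(u,v')+d(v',q)+d(u,v)+d(v,q')<d(u,q)+d(u,q').
\]

So conflicting forks have crossing prongs $A$ and $A'$, by (b). Take $\tau$ from Lemma~\ref{lem:exchange}, and put $\theta=\tau+\tau'+d(u',v')-d(u,v)$. Let $F\in A$ and $F'\in A'$. At all interior points of the rectangles of $(F,G)$ and $(F',G')$, respectively,
\begin{align*}
 d(p,q)&\le d(p,u')+d(u',v')+d(v',q)<f_{F,G}(p,q)+\theta,\\
 d(p',q')&\le d(p',u)+d(u,v)+d(v,q')<f_{F',G'}(p',q')-\theta.
\end{align*}
Thus $A$ is useless if $\theta\le0$, and $A'$ is useless otherwise. Each conflict therefore lets us find a useless prong in one of the two forks in constant time. We then remove that fork.

It remains to find the conflicts. For each $v$, scan the forks with that apex and keep those not yet removed on a stack. All forks on the stack have the same $u$. A new fork with a different $u$ is compared with the top until it is removed or the stack is empty. After these scans the remaining forks have distinct fans $G$, by (a).

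Next sweep the handles of these fans as in the Shamos--Hoey algorithm~\cite{sh}, treating rightward and leftward handles separately. Whenever two handles that become neighbors on the sweep line cross, remove one of their forks as above and delete its handle. This takes $O(N\log N)$ time over all colors. The surviving handles of one color form two plane graphs on $V$, each with at most $3n$ edges.
\end{proof}

\subsection{Further improvement}\label{sec:further}

Every beam $(u,G)$ will now search the fans of $u$ for its essential patches. The searches run in parallel, and a search has to follow both branches only at the exceptional forks of Lemma~\ref{lem:forks}. We need a scheme with few rounds and few colors.

\begin{lemma}\label{lem:list}
A set of $O(n^2\log^3n)$ patches that includes all essential ones can be computed in $O(n^2\log^6n)$ time.
\end{lemma}

\begin{proof}
We treat the patches $(F,G)$ in which the handle of $F$ points to the right. A rotation by $\pi$ handles the others. We identify fans with their handles. A handle passes strictly above or below every corner whose $x$-coordinate lies strictly between those of its endpoints.

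\medskip\noindent\emph{Ranges and bundles.}
Number the corners $c_0,\dots,c_{n-1}$ from left to right, and let $n'$ be the power of two with $n\le n'<2n$. For $u=c_i$, split the index range $[i+1,n')$ recursively as follows. A range $[a,b)$ with $b-a\ge2$ has \emph{left part} $L=[a,a+2^j)$ and \emph{right part} $[a+2^j,b)$, where $2^j$ is the largest power of two that divides $a$ and is less than $b-a$. Every left part is a dyadic interval, and we identify it with its set of corners. Dyadic ranges are halved. For any other range, the first index of the right part is divisible by a higher power of two than $a$ is. So the recursion has depth $O(\log n)$.

Consider the handles of $u$ that end at a corner in the range $[a,b)$. Put two of them in the same \emph{bundle} if they pass on the same side of each of $c_{i+1},\dots,c_{a-1}$. The bundles of one range occupy disjoint intervals of slopes. The initial range has at most one bundle, and a bundle of a range of length one is a single fan.

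A bundle $W$ of a longer range splits into bundles of its two parts. The handles that end in the left part $L$ form one bundle $W_0$, possibly empty. The others form bundles $W_1,\dots,W_z$ of the right part, in order of increasing slope. For $1\le l<z$, some corner of $L$ lies above $W_l$ and below $W_{l+1}$. All bundles, sorted by slope, and these separating corners can be computed in $O(n\log^2n)$ time for each $u$.

\medskip\noindent\emph{The search.}
A \emph{task} is a beam $(u,G)$ together with a bundle $W$ of $u$. We start with the $O(n^2)$ tasks of the initial ranges. The invariant is that for each essential patch $(F,G)$ under consideration, some task has its beam and has $F$ in its bundle. In one \emph{stage}, all tasks whose range has length at least two perform the following steps simultaneously.

\begin{enumerate}
\item Keep a collection of index intervals, initially just $[1,z]$, or none if $z=0$. In one round, halve every interval with at least two indices, say between $l$ and $l+1$. Create a fork whose prongs are the unions of the bundles in the two halves. Its color is $(L,w)$, where $w\in L$ separates $W_l$ from $W_{l+1}$. Apply Lemma~\ref{lem:forks} to all forks of the round, and drop the halves found useless. After $O(\log n)$ rounds only single indices remain, at least one if $z\ge1$.

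\item If $z\ge1$ and $W_0\ne\emptyset$, choose one remaining index $l$. By binary search, divide $W_0$ into the set $W_0^+$ of handles ending above $W_l$ and the set $W_0^-$ of those ending below. Let $\nu$ be the number of corners of $L$ below $W_l$. For each nonempty $W_0^\pm$, create a fork with \emph{long} prong $W_l$, \emph{short} prong $W_0^\pm$, and color $(L,\nu,\pm)$. Apply Lemma~\ref{lem:forks} to all these forks in one further round. Drop $W_l$ if it is found useless. Drop $W_0$ if each nonempty $W_0^\pm$ is found useless.

\item Replace the task by one task for each nonempty bundle among $W_0,\dots,W_z$ that has not been dropped.
\end{enumerate}
Only useless prongs are dropped, so the invariant is preserved. We must check that the forks of each round are regular.

\medskip\noindent\emph{Condition (a).}
Two forks with the same beam and the same $L$ come from the same range. In Step~1 they span disjoint intervals of slopes. The slope of $\seg{uw}$ lies in the interval of a fork colored $(L,w)$, so their colors differ.

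In Step~2, two such forks with the same sign come from different bundles. For the sign $+$, take the endpoint of a short handle in the bundle of smaller slopes. For the sign $-$, take one in the bundle of larger slopes. This corner of $L$ lies above one long prong and below the other. The sets of corners below the two long prongs are nested, so the values of $\nu$ differ.

\medskip\noindent\emph{Condition (b).}
Take two forks of the same color, with $u$ to the left of $u'$. Both corners precede $L$. The handles of the first fork belong to one bundle, so they all pass on the same side of $u'$. Hence, on the vertical line through $u'$, all handles of one fork lie strictly below all handles of the other. Call these the \emph{lower} and the \emph{upper} fork.

For a color $(L,w)$, the steeper prong of the lower fork passes above $w$, and the less steep prong of the upper fork passes below $w$. Here steeper means of larger slope. These two prongs cross.

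For a color $(L,\nu,\pm)$, let $Q$ and $Q'$ be the long prongs of the lower and the upper fork. Test whether all of $Q$ is strictly above all of $Q'$ on the vertical line through the last corner of $L$. This takes constant time, and if it holds then $Q$ crosses $Q'$.

Suppose the test fails. Then no corner of $L$ is below $Q$ and above $Q'$, since beyond such a corner $Q$ would stay above $Q'$. So every corner of $L$ below $Q$ is below $Q'$. Both prongs have exactly $\nu$ corners of $L$ below them, so these corners are the same. For the sign $+$, the short prong of the lower fork ends at corners above $Q$, hence above $Q'$, and so it crosses $Q'$. For the sign $-$, the short prong of the upper fork crosses $Q$ by the symmetric argument.

\medskip\noindent\emph{Counting.}
A dyadic interval of length $2^j$ gives $O(2^j)$ colors, so there are $O(n\log n)$ colors in all. By Lemma~\ref{lem:forks}, each round has $O(n^2\log n)$ exceptional forks.

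In Step~1 the number of intervals grows only at exceptional forks, by one each. In Step~2, one of $W_l$ and $W_0$ is dropped unless a fork is exceptional. So a task with $x$ exceptional forks is replaced by at most $1+x$ tasks. There are $O(\log n)$ stages and hence $O(\log^2n)$ rounds. The numbers of tasks and forks therefore remain $O(n^2\log^3n)$, and each round takes $O(n^2\log^4n)$ time. At the end every task is a single patch.
\end{proof}

We apply Lemma~\ref{lem:patches} to the patches of Lemma~\ref{lem:list}. For a query $(p,q)$ we return $|pq|$ if $p$ sees $q$. Otherwise we locate edges $e\ni p$ and $e'\ni q$. We return the minimum of the lowest patch over $(p,q)$ and the values $d(p,w)+d(w,q)$ for the endpoints $w$ of $e$ and $e'$. Each value is the length of a path in $\Poly$, and one of them is $d(p,q)$ by Lemma~\ref{lem:cover}. We also obtain a corner on a shortest path, and its shortest path map yields the path itself. This proves our main theorem.

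\begin{theorem}\label{thm:main}
For every fixed $\epsilon>0$, a polygonal domain $\Poly$ with $n$ corners can be preprocessed deterministically in $O(n^{2+\epsilon})$ time and space so that the geodesic distance between any two points of $\bd\Poly$ is found in $O(\log n)$ time. A shortest path can be reported in additional time proportional to its number of edges.
\end{theorem}

\section{Limits on Further Savings in Space}\label{sec:limits}

A \emph{line emptiness query} asks whether a query line contains one of $N$ given points. It is the online form of Hopcroft's problem. De~Berg et al.~\cite{bms} derived a conditional quadratic lower bound for two-point queries from the integer version of that problem. We record that such a reduction needs only boundary points.

\begin{lemma}
Given $N$ points in $\{1,\dots,U\}^2$, one can construct a polygonal domain with $3N+4$ corners with the following property. For any line $ax+by=c$ with integer coefficients and $|a|,|b|\le U$, one distance query between boundary points decides whether the line contains a given point.
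\end{lemma}

\begin{proof}
Take the square $[0,U+1]^2$, and put each point in the interior of a triangular hole of diameter less than $1/(2U)$. A query line that misses a point has distance at least $1/(\sqrt2\,U)$ from it, and so misses its hole. We may assume that the line passes through the interior of the square, meeting its boundary at $p$ and $q$. It contains a given point if and only if $d(p,q)>|pq|$.
\end{proof}

Hence space $O(n^{2-\gamma})$ in Theorem~\ref{thm:main}, for some $\gamma>0$, would give the same bound for these line emptiness queries. No such structure with polylogarithmic query time is known. For line emptiness in the partition graph model, Erickson~\cite{e} proved that space $S$ and query time $Q$ satisfy $SQ^2=\Omega(N^2)$. This is evidence that the exponent $2$ is optimal, but it is not an unconditional lower bound for the real RAM.

\section{Extensions to Segments-Restricted Queries}\label{sec:segments}

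Bae and Okamoto also allow the query points to lie on given segments in the free space, with $\tilde O(n^5)$ space for each pair of segments. Our method gives the same saving in this setting.

\begin{theorem}\label{thm:segments}
Let $\mathcal S_s$ and $\mathcal S_t$ be sets of $m_s$ and $m_t$ possibly crossing segments in $\Poly$. After $O(m_sm_tn^{2+\epsilon})$ preprocessing time and space, given $S\in\mathcal S_s$, $T\in\mathcal S_t$, $p\in S$ and $q\in T$, one can find $d(p,q)$ in $O(\log(n+m_s+m_t))$ time.
\end{theorem}

\begin{proof}
We build one structure for each pair $(S,T)$. Add the endpoints of $S$ and $T$, and their crossing point if there is one, to the set of corners. As edges, take the $O(n)$ segments into which the corners divide $\bd\Poly\cup S\cup T$. The metric $d$ and the shortest path maps are still those of $\Poly$, and each map divides the edges into $O(n)$ pieces. Define fans and handles with all edges regarded as opaque. The proofs of Section~\ref{sec:log} need attention in four places.

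First, the triangle spanned by a piece and its root can contain only the at most five new corners in its interior. So each piece gives $O(1)$ beams, and there are still $O(n^2)$ in total.

Second, a segment in $\Poly$ is the unique shortest path between its endpoints. A shortest path from $p\in S$ to $q\in T$ therefore meets $S$ in an initial part and $T$ in a final part, and crosses no edge. So the proof of Lemma~\ref{lem:cover} applies to edges $e\subseteq S$ and $e'\subseteq T$.

Third, an edge may now have fans on both sides. We apply Lemmas~\ref{lem:order} and~\ref{lem:patches} separately for the two sides on which $G$ can lie.

Fourth, the two segments followed in the proof of Lemma~\ref{lem:cross} lie in a handle and in a fan, so they cross no edge. Hence they still cannot reach the interior of a base.

All other arguments are unchanged.
\end{proof}

\section{Concluding Remarks}

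We have shown that logarithmic-time shortest path queries between boundary points need only $O(n^{2+\epsilon})$ space and preprocessing time. Up to the factor $n^\epsilon$, this is the cost of the best known structures that merely test whether the two points see each other.

Three questions remain. (1)~Can $n^\epsilon$ be replaced by a polylogarithmic factor? Lemma~\ref{lem:list} already has this form, so the loss lies in the envelope structure, whose constants also grow very quickly as $\epsilon$ decreases. (2)~Is there a tradeoff with space $O(n^{2+\epsilon}/Q^2)$ and query time $\tilde O(Q)$ for $Q\le\sqrt n$, as there is for line emptiness? (3)~How much of the saving survives when only one query point lies on the boundary? The angular order used in Lemma~\ref{lem:order} is not constant around a point that moves in two dimensions.

\end{document}
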